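\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\Som}{\mathcal{S}}
\newcommand{\Qc}{\check{Q}}
\newcommand{\rc}{\check{\rho}}
\newcommand{\al}{\check{\alpha}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Well}{W_{\mathrm{ell}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Strange Moments in Affine Weyl Groups}
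\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stucky, Thiel, and Williams found the expected size of a simultaneous core in every affine Weyl group. We treat all of the moments. For $b$ coprime to the Coxeter number $h$ and $m\geq2$, the $m$th central moment is a polynomial of degree $m$ in $b(b+h)$, divisible by $b(b-1)(b+h)(b+h+1)$, and its highest and lowest coefficients are given by type-independent formulas. This yields the variance and third moment in all types. The proof realizes the sizes as the eigenvalues of one operator on a module for the rational Cherednik algebra. We also prove the conjecture that the largest core is greatest in weak order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An \emph{$(a,b)$-core} is an integer partition having no hook of length $a$ or $b$, and its \emph{size} is its number of boxes. When $a$ and $b$ are coprime, these partitions form a finite set. The first formula below was conjectured by Armstrong \cite{AHJ} and proved by Johnson \cite{J}, and the second is due to Thiel and Williams \cite{TW}:
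\[
\E(\size)=\frac{(a-1)(b-1)(a+b+1)}{24},\qquad
\operatorname{Var}(\size)=\frac{ab(a-1)(b-1)(a+b)(a+b+1)}{1440}.
\]
Ekhad and Zeilberger \cite{EZ} went on to compute the central moments through the sixth. Each is a polynomial that contains the variance as a factor. We show that this pattern holds for every moment and every root system.

\subsection{Cores in Affine Weyl Groups}
Let $\Phi$ be an irreducible crystallographic root system of type $X_n$, with Weyl group $W$, coroot lattice $\Qc$, and Coxeter number $h$. Long roots have squared length $2$, and $\rc$ is half the sum of the positive coroots. For a positive integer $b$ coprime to $h$, the simultaneous cores of type $X_n$ are the coroot lattice points in a simplex $\Som(b)$, the Sommers region (Section~\ref{sec:sommers}). Following \cite{STW}, set
\[
\core(X_n,b):=\Qc\cap\Som(b),\qquad \size(q):=\Big\langle \frac h2q-\rc,\,q\Big\rangle .
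\]
Type $A_{a-1}$ gives the $(a,b)$-cores and type $C_n$ gives the self-conjugate $(2n,b)$-cores, with $\size$ counting boxes in both cases. Expectations are taken with respect to the uniform measure.

\subsection{Previous Work}
The mean is known in all types.

\begin{theorem}[{\cite[Theorem 1.5]{STW}}]\label{thm:stw}
Let $r$ be the ratio of the squared lengths of long and short roots, and let $\check g$ be the dual Coxeter number of the dual root system. On $\core(X_n,b)$,
\[
\E(\size)=\frac{r\check g}{h}\,\frac{n(b-1)(h+b+1)}{24}.
\]
\end{theorem}

Less is known about higher moments. Thiel and Williams \cite{TW} found the variance in simply-laced types and the third moment in type $A$. They observed that the latter has no evident extension to types $D$ and $E$, and they asked for uniform proofs: the arguments of \cite{TW,STW} go type by type. In type $A$, every moment is a polynomial by Johnson's work, and Even-Zohar \cite{Ev} identified the limit law. Wang, Wang, and Yang \cite{WWY} computed the moments of self-conjugate cores through the fourth. For a general root system, Ehrhart theory shows only that a moment is a quasipolynomial in $b$ divided by the number of cores.

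\subsection{Higher Moments}
Write
\[
\kappa_\alpha:=\frac{2}{\|\alpha\|^2}\in\{1,r\},\qquad K_j:=\sum_{\alpha\in\Phi^+}\kappa_\alpha^j,\qquad u:=b(b+h),\qquad v:=u-h-1=(b-1)(b+h+1).
\]
Let $\mathsf B_j$ be the Bernoulli numbers, and let $\Well$ be the set of elements of $W$ that fix no nonzero vector.

\begin{theorem}\label{thm:main}
For every irreducible type $X_n$ and every $m\geq2$, there is a polynomial $M_m$ such that
\[
\E\big((\size-\E(\size))^m\big)=M_m(u)\quad\text{on }\core(X_n,b)
\]
for all $b$ coprime to $h$. It has the following properties.
\begin{enumerate}
\item[(a)] $M_m(u)$ has degree $m$ and is divisible by $uv$.
\item[(b)] The coefficient of $u^m$ is
\[
\frac1{(2\pi)^{2m}}\sum\frac{\kappa_{\gamma_1}\cdots\kappa_{\gamma_m}}{(l_1\cdots l_m)^2},
\]
where the sum is over all $\gamma_1,\dots,\gamma_m\in\Phi$ and integers $l_1,\dots,l_m\geq1$ with $\sum_i l_i\gamma_i=0$.
\item[(c)] The coefficient of $u$ is
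\[
\frac{\mathsf B_{2m}\,h^{m-2}}{2^m\,|\Well|}\sum_{w\in\Well}\ \sum_{\alpha\in\Phi^+}\kappa_\alpha\,\big\|(1-w)^{-1}\al\big\|^{2m-2}.
\]
\end{enumerate}
\end{theorem}

These properties determine $M_2$ and $M_3$. For $m\geq4$, they determine $M_m$ from its values at any $m-3$ integers $b>1$ coprime to $h$; we do not have closed formulas for the intermediate coefficients.

\begin{theorem}\label{thm:low}
On $\core(X_n,b)$, the variance of $\size$ is
\[
\frac{K_2}{720}\,b(b-1)(b+h)(b+h+1),
\]
and the third central moment is $uv(\mathsf au-\mathsf c)/60480$, with $\mathsf a$ and $\mathsf c$ as in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
X_n&h&K_2&\mathsf a&\mathsf c\\\hline
A_n&n+1&nh/2&nh(2h-3)&3nh(h^2+1)\\
B_n&2n&n(n+3)&8n(n^2+4n-3)&6n^2(5n^2+26n+9)\\
C_n&2n&n(4n-3)&2n(32n^2-61n+30)&6n^2(40n^2-44n+9)\\
D_n&2n-2&n(n-1)&2n(n-1)(4n-7)&6n(n-1)(5n^2-13n+11)\\
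E_6&12&36&1512&37800\\
E_7&18&63&4158&168210\\
E_8&30&120&13680&1102320\\
F_4&12&60&3888&130896\\
G_2&6&30&1008&23688
\end{array}
\]
\caption{Data for the variance and third moment.}\label{tab}
\end{table}

In simply-laced types, the table says that $\mathsf a=nh(2h-3)$ and $\mathsf c=3nh(h^2+1)+144\,d_4$, where $d_4$ counts root subsystems of type $D_4$. (It equals $0$, $\binom n4$, $45$, $315$, $3150$ in types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$.) This last term is invisible in type $A$, which accounts for the observation in \cite{TW}.

The proofs rest on a description of the whole distribution. In Section~\ref{sec:eigen} we construct an operator whose eigenvalues are the centered sizes. It has no homogeneous component of degree zero, so its trace vanishes, and this is already a uniform proof of Theorem~\ref{thm:stw}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:moments}, consulting the classification only to see which exponents can repeat. We deduce Theorem~\ref{thm:low} in Section~\ref{sec:low}. Section~\ref{sec:weak} is independent of these and proves the weak order conjecture of \cite{TW,STW}.

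Several ingredients come from earlier work. The Sommers region is known to index the weights of a finite-dimensional module for the trigonometric Cherednik algebra \cite{Ch,VV}. The comparison of trigonometric and rational Dunkl operators is standard (see \cite{BL}), as are Koszul complexes built from singular polynomials \cite{BEG,GG,EGL}. The use of Ehrhart reciprocity follows \cite{J,TW}.

\section{Background}

\subsection{Root Systems}
Let $V$ be the Euclidean space spanned by $\Phi$, with orthonormal basis $\xi_1,\dots,\xi_n$. We write $\alpha_1,\dots,\alpha_n$ for the simple roots, $\tilde\alpha=\sum c_i\alpha_i$ for the highest root, and $e_1,\dots,e_n$ for the exponents, and we put $c_0=1$. The coroots are $\al=\kappa_\alpha\alpha$, so $\|\al\|^2=2\kappa_\alpha$. Heights are given by $\hgt(\alpha)=\ip\rc\alpha$. The coweight lattice $\check\Lambda$ contains $\Qc$ with index $f$, and every prime factor of $f$ divides $h$. The affine Weyl group is $\widetilde W=W\ltimes\Qc$, and $\ac$ is its closed fundamental alcove. Since $W$ acts irreducibly and $|\Phi|=nh$, Schur's lemma gives
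\begin{equation}\label{eq:schur}
\sum_{\alpha\in\Phi^+}\kappa_\alpha\ip\alpha y^2=h\|y\|^2 .
\end{equation}

\subsection{The Sommers Region and the Fundamental Alcove}\label{sec:sommers}
For $b$ coprime to $h$, write $b=th+s$ with $0<s<h$, and let $\Gamma$ be the set of roots of height $s$ or $s-h$. The definition of the \emph{Sommers region} in \cite{STW} can be restated as
\begin{equation}\label{eq:sommers}
\Som(b)=\{q\in V:\ip{\rc/h-q}{\gamma}\leq b/h\text{ for all }\gamma\in\Gamma\}.
\end{equation}
There is a unique $\widetilde w_b\in\widetilde W$ with $\widetilde w_b(\rc/h)=b\rc/h$, and it maps $\Som(b)$ onto $b\ac$ \cite[Section 4]{TW}. Define
\[
\sigma_b(x):=\frac h2\Big\|x-\frac{b\rc}h\Big\|^2-\frac{K_1u}{12h}.
\]
As $\widetilde w_b$ is an isometry preserving $\Qc$, it is a bijection from $\core(X_n,b)$ to $b\ac\cap\Qc$, and
\begin{equation}\label{eq:transfer}
\size(q)=\sigma_b(\widetilde w_b(q))+\frac{K_1u}{12h}-\frac{\|\rc\|^2}{2h}.
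\end{equation}

\begin{theorem}\label{thm:count}
\begin{enumerate}
\item[(a)] \textup{\cite{Hai}} If $b$ is coprime to $h$, then $|b\ac\cap\Qc|=\prod_i(b+e_i)/|W|$.
\item[(b)] \textup{\cite[Theorem 2.5]{TW}} If $b$ is coprime to $f$, then there is a group of $f$ isometries of $b\ac$, fixing $b\rc/h$ and acting freely on $b\ac\cap\check\Lambda$, each of whose orbits there contains exactly one point of $\Qc$.
\end{enumerate}
\end{theorem}

\subsection{Dunkl Operators}
Let $R$ be the ring of complex polynomials in $y\in V$, and let $W$ act diagonally on $R\otimes\bigwedge V$. The word \emph{degree} always refers to the degree in $y$. For $k\in\C$ and $\xi\in V$, the \emph{Dunkl operator} is
\[
T^k_\xi(\varphi\otimes\omega):=\partial_\xi\varphi\otimes\omega+k\sum_{\alpha\in\Phi^+}\frac{\ip\alpha\xi}{\ip\alpha y}(\varphi-s_\alpha\varphi)\otimes s_\alpha\omega .
\]
For $p\in R^W$ we have $[T^k_\xi,p]=\partial_\xi p$. The Dunkl Laplacian $\nabla_k^2:=\sum_i(T^k_{\xi_i})^2$ commutes with $W$. We identify $R$ with $R\otimes\bigwedge^0V$, and call $\theta=\sum_i\theta_i\otimes\xi_i\in(R\otimes V)^W$ \emph{$k$-singular} if $T^k_\xi\theta_i=0$ for all $\xi$ and $i$.

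\begin{theorem}\label{thm:singular}
\begin{enumerate}
\item[(a)] \textup{\cite[Sections 2.11 and 2.18]{GG}} For $b$ coprime to $h$, there is a $(-b/h)$-singular $\theta$, homogeneous of degree $b$, such that $L_b:=R/(\theta_1,\dots,\theta_n)$ is finite-dimensional.
\item[(b)] \textup{\cite[Section 2]{FS}} The algebra $R^W$ has free homogeneous generators $t_1,\dots,t_n$ (the Saito polynomials), with $\deg t_j=e_j+1$, such that each gradient $dt_j$ is $(-e_j/h)$-singular.
\item[(c)] \textup{\cite{So}} The space $\Omega:=(R\otimes\bigwedge V)^W$ is a free $R^W$-module whose basis consists of the wedge products $dt_I$ for $I\subseteq\{1,\dots,n\}$.
\end{enumerate}
\end{theorem}

We write $\Omega^i_d$ for the part of $\Omega$ of exterior degree $i$ and degree $d$.

\subsection{Jacobi Polynomials}
\emph{Cherednik's operators} for the dual root system are
\[
D_\xi:=\partial_\xi+k\sum_{\alpha\in\Phi^+}\frac{\ip\al\xi}{1-e^{-\ip\al y}}(1-s_\alpha)-k\ip\rc\xi .
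\]
For dominant $x\in\Qc$, let $m_x$ be the sum of $e^{\ip{x'}y}$ over the orbit $x'\in Wx$. We order such $x$ by dominance. The following facts can be found in \cite{He,HS,O95}; the evaluation formula is due to Opdam \cite{O89}.

\begin{theorem}\label{thm:jacobi}
The operators $D_\xi$ commute. For each $W$-invariant polynomial $p$ on $V$, the operator $p(D)$ commutes with $W$, and
\[
p(D)m_x\in p(x+k\rc)\,m_x+\sum_{x'<x}\C[k]\,m_{x'}.
\]
There is a unique $P_x\in m_x+\sum_{x'<x}\C(k)\,m_{x'}$ with $p(D)P_x=p(x+k\rc)P_x$ for all such $p$. Its value at $y=0$ is
\begin{equation}\label{eq:eval}
P_x(0)=\prod_{\alpha\in\Phi^+}\ \prod_{j=0}^{\ip x\alpha-1}\frac{j+k(\hgt(\alpha)+1)}{j+k\hgt(\alpha)}.
\end{equation}
\end{theorem}

We also need the Schr\"odinger forms of the two Laplacians \cite[Part I, Section 2.1]{HS}. Put $\delta=\prod_{\alpha\in\Phi^+}2\sinh(\ip\al y/2)$ and $\delta_0=\prod_{\alpha\in\Phi^+}\ip\al y$. On $W$-invariant functions, $\sum_iD_{\xi_i}^2$ and $\nabla^2_k$ act as differential operators, and these satisfy
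\begin{equation}\label{eq:gauge}
\begin{aligned}
\delta^k\Big(\sum_iD_{\xi_i}^2\Big)\delta^{-k}&=\nabla_0^2-k(k-1)\sum_{\alpha\in\Phi^+}\frac{\|\al\|^2}{4\sinh^2(\ip\al y/2)},\\
\delta_0^k\,\nabla_k^2\,\delta_0^{-k}&=\nabla_0^2-k(k-1)\sum_{\alpha\in\Phi^+}\frac{\|\al\|^2}{\ip\al y^2}.
\end{aligned}
\end{equation}

\section{Size as an Eigenvalue}\label{sec:eigen}

From now on $k=-b/h$, so that $k(k-1)=u/h^2$.

\subsection{Two Koszul Differentials}
For $\theta\in(R\otimes V)^W$, let $\iota_\theta$ be contraction with $\theta$ and let $\varepsilon_\theta$ be left exterior multiplication by $\theta$. Both are $R$-linear and commute with $W$.

\begin{lemma}\label{lem:commute}
If $\theta$ is $k$-singular, then $\iota_\theta$ commutes with every $T_\xi^k$. If $\theta$ is $(-k)$-singular, then $\varepsilon_\theta$ commutes with every $T^k_\xi$.
\end{lemma}

\begin{proof}
Write either map as $\Theta=\sum_i\theta_i\otimes a_i$, where $a_i$ is contraction with, or multiplication by, $\xi_i$. Below, the upper sign refers to contraction. Fix $\alpha$ and choose the basis so that $\xi_1$ is parallel to $\alpha$. Then $s_\alpha\theta_1=-\theta_1$ and $s_\alpha a_1=-a_1s_\alpha=\pm a_1$. For $i>1$, the reflection $s_\alpha$ fixes $\theta_i$ and commutes with $a_i$. Since $s_\alpha\otimes s_\alpha$ commutes with $\Theta$,
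\[
[(1-s_\alpha)\otimes s_\alpha,\Theta]=[1\otimes s_\alpha,\Theta]=\pm2\theta_1\otimes a_1=\pm\sum_i(\theta_i-s_\alpha\theta_i)\otimes a_i .
\]
The last expression does not depend on the basis. Summing over $\alpha$ gives $[T_\xi^k,\Theta]=\sum_i(T_\xi^{\pm k}\theta_i)\otimes a_i$.
\end{proof}

\subsection{The Size Operator}

\begin{definition}
For $j\geq1$, let
\[
F:=\frac h2\nabla_k^2,\qquad
U_j:=\frac{\mathsf B_{2j+2}}{h\,(2j+2)\,(2j)!}\sum_{\alpha\in\Phi^+}\kappa_\alpha\ip\al y^{2j},\qquad
\mathbf S:=F+u\,(U_1+U_2+\cdots).
\]
Here $F$ has degree $-2$ and $U_j$ has degree $2j$. Let $\mathbf X_m$ be the component of degree zero in $\mathbf S^m$. It is a finite sum of words in $F$ and the $uU_j$, so it acts on each $\Omega^i_d$ and depends polynomially on $b\in\C$.
\end{definition}

Set
\[
Z_m(z,b):=\sum_{i,d}(-1)^iz^{d+ib}\tr(\mathbf X_m\mid\Omega_d^i).
\]
Suppose $b$ is coprime to $h$, and take $\theta$ as in Theorem~\ref{thm:singular}(a). The $\theta_i$ form a regular sequence, so $(R\otimes\bigwedge V,\iota_\theta)$ is a resolution of $L_b$. Taking invariants gives a resolution $(\Omega,\iota_\theta)$ of $L_b^W$. By Lemma~\ref{lem:commute}, the Dunkl operators act on $L_b$, and hence $\mathbf S$ acts on $L_b^W$. The differential preserves $d+ib$ and commutes with $\mathbf X_m$. The Hopf trace formula therefore gives
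\begin{equation}\label{eq:hopf}
Z_m(z,b)=\sum_dz^d\tr\big(\mathbf X_m\mid (L_b^W)_d\big),\qquad\text{so that}\qquad Z_m(1,b)=\tr(\mathbf S^m\mid L_b^W).
\end{equation}
For $m=0$, Theorem~\ref{thm:singular}(c) shows that $L_b^W$ has Hilbert series
\begin{equation}\label{eq:hilb}
Z_0(z,b)=\prod_{i=1}^n\frac{1-z^{b+e_i}}{1-z^{e_i+1}}.
\end{equation}
In particular $\dim L_b^W=|b\ac\cap\Qc|$, by Theorem~\ref{thm:count}(a).

\begin{theorem}\label{thm:spectrum}
For $b$ coprime to $h$, the operator $\mathbf S$ is diagonalizable on $L_b^W$. Its eigenvalues, with multiplicity, are the numbers $\sigma_b(x)$ for $x\in b\ac\cap\Qc$.
\end{theorem}

\begin{proof}
First, the points $x+k\rc$ with $x\in\Qc$ lie in distinct $W$-orbits. Indeed, if $x+k\rc=w(x'+k\rc)$, then the element $y\mapsto x+w(y-x')$ of $\widetilde W$ fixes $b\rc/h$. This point lies on no reflecting hyperplane, because $b\hgt(\alpha)/h$ is never an integer. So the element is the identity, and $x=x'$.

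Given a dominant $x$, we may thus choose an invariant $p$ with $p(x+k\rc)\neq p(x'+k\rc)$ for all dominant $x'<x$. By triangularity, we have the identity of rational functions of $k$
\[
P_x=\Big(\prod_{x'<x}\frac{p(D)-p(x'+k\rc)}{p(x+k\rc)-p(x'+k\rc)}\Big)m_x .
\]
Hence $P_x$ has no pole at $k=-b/h$. No denominator in \eqref{eq:eval} vanishes there. A numerator vanishes only if $\alpha=\tilde\alpha$ and $j=b$, which requires $\ip x{\tilde\alpha}>b$. So $P_x(0)\neq0$ for $x\in b\ac\cap\Qc$.

Since $L_b$ is finite-dimensional and graded, it is also the quotient of the power series ring $\C[[y]]$ by $(\theta_1,\dots,\theta_n)$. The function $(1-e^{-t})^{-1}-t^{-1}$ is regular at $t=0$, so $D_\xi-T_\xi^k$ is a combination of elements of $W$ with power series coefficients. Therefore $D_\xi$ acts on $L_b$. For $x\in b\ac\cap\Qc$, the image of $P_x$ in $L_b^W$ is nonzero, as its constant term is nonzero. These images are joint eigenvectors of the $p(D)$ with distinct characters, so they are linearly independent. By the dimension count above, they form a basis of $L_b^W$.

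Finally, $G:=(\delta/\delta_0)^k$ is an invertible $W$-invariant power series. Combining \eqref{eq:gauge} with
\[
\frac1{t^2}-\frac1{4\sinh^2(t/2)}=\frac1{12}+\sum_{j\geq1}\frac{\mathsf B_{2j+2}}{(2j+2)\,(2j)!}\,t^{2j},
\]
we find that on invariant power series
\[
G\Big(\frac h2\sum_iD_{\xi_i}^2\Big)G^{-1}=\mathbf S+\frac{K_1u}{12h}.
\]
So the images of the $GP_x$ form a basis of $L_b^W$, and $\mathbf S$ acts on $GP_x$ by $\frac h2\|x+k\rc\|^2-\frac{K_1u}{12h}=\sigma_b(x)$.
\end{proof}

\begin{example}
In type $A_1$ with $b=5$, the space $L_b^W$ has basis $1,y^2,y^4$, and
\[
\mathbf S=\begin{pmatrix}0&-8&0\\-7/48&0&-8\\5/432&-7/48&0\end{pmatrix}.
\]
The eigenvalues are $-\frac43,-\frac13,\frac53$. The $(2,5)$-cores have sizes $0,1,3$, with mean $\frac43$.
\end{example}

\begin{corollary}\label{cor:mean}
We have $\|\rc\|^2=K_1(h+1)/6$ and $\E(\size)=K_1v/(12h)$. Moreover, $\size(q)-\E(\size)=\sigma_b(\widetilde w_b(q))$ for $q\in\core(X_n,b)$.
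\end{corollary}

\begin{proof}
Since $\mathbf X_1=0$, the trace of $\mathbf S$ vanishes, and $\sigma_b$ has mean zero on $b\ac\cap\Qc$. For $b=1$ this set is $\{0\}$, and $\sigma_1(0)=0$ is the first claim. The others follow from \eqref{eq:transfer}.
\end{proof}

Comparison with the dual strange formula $\|\rc\|^2=r\check gn(h+1)/12$ (see \cite[Theorem 6.4]{STW}) shows that $K_1=r\check gn/2$. Thus Corollary~\ref{cor:mean} recovers Theorem~\ref{thm:stw}.

Let $\beta(t):=t^2-t+\frac16$ be the second Bernoulli polynomial. Using \eqref{eq:schur}, $\sum_{\alpha\in\Phi^+}\kappa_\alpha\alpha=2\rc$, and the value of $\|\rc\|^2$, we can rewrite $\sigma_b$ as
\begin{equation}\label{eq:bern}
\sigma_b(x)=\frac{b^2}2\sum_{\alpha\in\Phi^+}\kappa_\alpha\,\beta\Big(\frac{\ip x\alpha}b\Big)-\frac{K_1b}{12}.
\end{equation}

\section{Moments of Simultaneous Cores}\label{sec:moments}

We now prove Theorem~\ref{thm:main}. The idea is that $Z_m(z,b)$ still makes sense at values of $b$ where there are no cores to count. We will use $b=-e_j$ and $b=0$.

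\subsection{Polynomiality}

\begin{lemma}\label{lem:rational}
For each $i$, the series $\sum_dz^d\tr(\mathbf X_m\mid\Omega_d^i)$ is a polynomial in $b$ whose coefficients are rational functions of $z$.
\end{lemma}

\begin{proof}
For $p,p'\in R^W$, the operator $[[F,p],p']$ is multiplication by $h\sum_i\partial_{\xi_i}p\,\partial_{\xi_i}p'$. Hence any $2m+1$ successive commutators with elements of $R^W$ annihilate $\mathbf X_m$. The same then holds for the coefficient of each power of $b$ in $\mathbf X_m$. In the $R^W$-basis $dt_I$, such a coefficient is therefore a matrix of differential operators in $t_1,\dots,t_n$ with polynomial coefficients. Its diagonal entry at the vector $t^\nu dt_I$ is a polynomial in $\nu\in\Z_{\geq0}^n$, while the degree of this vector is an affine function of $\nu$. Summing over $\nu$ gives a rational function of $z$.
\end{proof}

Substitute $z=e^\tau$, and let $N_m(b)$ be the constant term of the Laurent expansion of $Z_m(e^\tau,b)$ at $\tau=0$. By Lemma~\ref{lem:rational}, $N_m$ is a polynomial in $b$. By \eqref{eq:hopf} and Theorem~\ref{thm:spectrum},
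\begin{equation}\label{eq:N}
N_m(b)=\sum_{x\in b\ac\cap\Qc}\sigma_b(x)^m\qquad\text{for all $b>0$ coprime to $h$.}
\end{equation}
In particular, $N_0(b)=\prod_i(b+e_i)/|W|$.

\begin{proposition}\label{prop:roots}
For every $m\geq0$ and every exponent $e_j$, we have $N_m(-e_j)=0$.
\end{proposition}

\begin{proof}
Let $b=-e_j$, so that $k=e_j/h$. By Theorem~\ref{thm:singular}(b) and Lemma~\ref{lem:commute}, exterior multiplication by $dt_j$ commutes with $\mathbf X_m$. It maps $\Omega^i_d$ to $\Omega^{i+1}_{d+e_j}$, and so preserves $d+ib$. By Theorem~\ref{thm:singular}(c), it makes $\Omega$ into an exact complex. The Hopf trace formula now gives $Z_m(z,-e_j)=0$.
\end{proof}

\begin{proposition}\label{prop:sym}
We have $N_m(-h-b)=(-1)^nN_m(b)$. In types $B$, $C$, and $D$, equation \eqref{eq:N} holds for all odd $b>0$.
\end{proposition}

\begin{proof}
Let $C_m(b)$ be the sum of $\sigma_b(x)^m$ over $x\in b\ac\cap\check\Lambda$. The coordinates $a_i=\ip x{\alpha_i}$ and $a_0=b-\ip x{\tilde\alpha}$ identify this set with $\{a\in\Z_{\geq0}^{n+1}:\sum c_ia_i=b\}$, and $\sigma_b(x)^m$ becomes a polynomial $\psi(a)$. By weighted Ehrhart theory, $C_m$ is a quasipolynomial whose period divides $\operatorname{lcm}(c_i)$, and for $b>0$,
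\[
C_m(-b)=(-1)^n\sum_{a\in\Z_{>0}^{n+1},\ \sum c_ia_i=b}\psi(-a).
\]
The substitution $a_i\mapsto-a_i-1$ sends $b$ to $-b-h$ and $x$ to $-x-\rc$. It negates $x-b\rc/h$ and fixes $u$, so it fixes $\psi$. Hence $C_m(-b-h)=(-1)^nC_m(b)$.

By Theorem~\ref{thm:count}(b) and \eqref{eq:N}, the constituent of $C_m$ is $fN_m$ on every residue class that contains an integer coprime to $h$. This proves the first claim. In types $B$, $C$, and $D$, the period divides $2$, so $C_m(b)=fN_m(b)$ for all odd $b$. Since $f$ is a power of $2$ in these types, Theorem~\ref{thm:count}(b) gives the second claim.
\end{proof}

The exponents are distinct except in type $D_n$ with $n$ even, where $h/2$ occurs twice. In that case $N_m$ is an even function of $b+h/2$, so its root at $-h/2$ is at least double. Thus $N_0$ divides $N_m$ in every type. The quotient is invariant under $b\mapsto-h-b$, and hence
\[
N_m(b)/N_0(b)=M_m(u)
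\]
for a polynomial $M_m$. By Corollary~\ref{cor:mean} and \eqref{eq:N}, this is the $m$th central moment.

Let $m\geq2$. Each word in $\mathbf X_m$ contains some $uU_j$, so $N_m(0)=0$. Also $N_m(1)=\sigma_1(0)^m=0$. As $N_0$ is nonzero at $0$ and $1$, the polynomial $M_m$ vanishes at $u=0$ and $u=h+1$. It is therefore divisible by $uv$.

\subsection{The Leading Coefficient}
For $0\leq t\leq1$ we have $\beta(t)=\frac1{2\pi^2}\sum_{l\neq0}l^{-2}e^{2\pi\mathrm{i}lt}$. So \eqref{eq:bern} says that $\sigma_b(x)=b^2\phi(x/b)-K_1b/12$ on $b\ac$, where
\[
\phi(y):=\frac1{(2\pi)^2}\sum_{\gamma\in\Phi}\sum_{l\geq1}\frac{\kappa_\gamma}{l^2}\,e^{2\pi\mathrm{i}l\ip\gamma y}.
\]
By convergence of Riemann sums, $M_m(u)/u^m$ tends to the average of $\phi^m$ over $\ac$ as $b\to\infty$. Since $\phi$ is $\widetilde W$-invariant, this is also its average over the torus $V/\Qc$. That average is the constant Fourier coefficient of $\phi^m$, which is the sum in Theorem~\ref{thm:main}(b). For $m\geq2$ the sum is nonempty and its terms are positive, so $M_m$ has degree $m$. This proves (a) and (b).

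\subsection{The Linear Coefficient}
Modulo $u^2$, we have $\mathbf X_m=uY$, where $Y=\sum_{j=0}^{m-1}F^jU_{m-1}F^{m-1-j}$. At $b=0$ we have $F=\frac h2\nabla_0^2$, so $Y$ acts only on the factor $R$. Let $A_w$ be the algebra automorphism of $R$ given by $\ip ay\mapsto z\ip{wa}y$. Averaging over $W$ to project onto $\Omega$, we obtain
\begin{equation}\label{eq:molien}
\frac{Z_m(z,b)}{u}\bigg|_{b=0}=\frac1{|W|}\sum_{w\in W}\det(1-w)\tr_R(A_wY),
\end{equation}
where traces are taken degree by degree. Only $w\in\Well$ contribute.

\begin{lemma}\label{lem:wick}
For $a\in V$ and $j\geq0$,
\[
\tr_R\big(A_w\,(\nabla_0^2)^j\,\ip ay^{2j}\big)=\frac{(2j)!\,\|(1-zw)^{-1}a\|^{2j}}{\det(1-zw)}.
\]
\end{lemma}

\begin{proof}
Take $z$ real and small, and put $a'=(1-zw)^{-1}a$, so that $a=a'-zwa'$. Let $P$ be any polynomial differential operator of degree $-1$. Cyclicity of the trace gives
\[
\tr_R(A_wP\,\ip{zwa'}y)=\tr_R(\ip{zwa'}yA_wP)=\tr_R(A_w\ip{a'}yP).
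\]
Hence $\tr_R(A_wP\ip ay)=\tr_R(A_w[P,\ip{a'}y])$. Use this to remove the $2j$ factors $\ip ay$ one at a time. Each step differentiates the symbol $\|\xi\|^{2j}$ of $(\nabla_0^2)^j$ in the direction $a'$. At the end we are left with $(2j)!\,\|a'\|^{2j}\tr_R(A_w)$, and $\tr_R(A_w)=1/\det(1-zw)$.
\end{proof}

By cyclicity, the $m$ terms of $Y$ have traces against $A_w$ that agree up to powers of $z$. For $w\in\Well$, Lemma~\ref{lem:wick} shows that these traces are regular at $z=1$. Setting $z=1$ in \eqref{eq:molien} gives
\[
\frac{N_m(b)}u\bigg|_{b=0}=\frac m{|W|}\Big(\frac h2\Big)^{m-1}\frac{\mathsf B_{2m}}{2mh}\sum_{w\in\Well}\sum_{\alpha\in\Phi^+}\kappa_\alpha\|(1-w)^{-1}\al\|^{2m-2}.
\]
The same averaging, with the identity in place of $Y$, gives $N_0(0)=|\Well|/|W|$. Dividing proves (c), and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Variance and Third Moment}\label{sec:low}

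We now prove Theorem~\ref{thm:low}. For $m=2$, the terms in Theorem~\ref{thm:main}(b) have $\gamma_2=-\gamma_1$ and $l_1=l_2$. Their sum is $2K_2\zeta(4)/(2\pi)^4=K_2/720$. By part (a), $M_2=K_2uv/720$.

For $m=3$, part (a) gives $M_3=uv(\mathsf au-\mathsf c)/60480$ for some constants $\mathsf a$ and $\mathsf c$. In part (b), the three roots are either all proportional or pairwise non-proportional. Terms of the first kind contribute $\frac18K_3\int_0^1\beta(t)^3\,dt=K_3/30240$. Since $\zeta(6)/(2\pi)^6=1/60480$, we obtain
\begin{equation}\label{eq:a}
\mathsf a=2K_3+12\sum\frac{\kappa_{\gamma_1}\kappa_{\gamma_2}\kappa_{\gamma_3}}{(l_1l_2l_3)^2}.
\end{equation}
Here the sum is over unordered triples of distinct coplanar positive roots, and $\sum l_i\gamma_i=0$ is their primitive integer relation. A plane meeting $\Phi$ in a system of type $A_2$ contributes $\kappa^3$ to the sum, where $\kappa$ is the common value of $\kappa_\gamma$ on it. A plane of type $B_2$ contributes $2\cdot4+2\cdot\frac24=9$.

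\subsection{Type A}
There are $\binom h3$ planes of type $A_2$, so $\mathsf a=nh(2h-3)$. The set $\Well$ consists of the $h$-cycles. If $\alpha$ is the difference of two coordinate vectors that are $d$ steps apart along the cycle $w$, then $\|(1-w)^{-1}\alpha\|^2=d(h-d)/h$. For fixed $\alpha$ and random $w$, the number $d$ is uniform on $\{1,\dots,h-1\}$. So for every $m\geq 2$, the coefficient of $u$ in $M_m$ is
\[
\frac{\mathsf B_{2m}}{2^{m+1}}\sum_{d=1}^{h-1}\big(d(h-d)\big)^{m-1}.
\]
For $m=3$ this equals $h(h^4-1)/20160$, and it also equals $(h+1)\mathsf c/60480$. Thus $\mathsf c=3nh(h^2+1)$, in agreement with \cite{TW}.

\subsection{Types B, C, and D}
In the usual coordinates, $n(n-1)$ positive roots involve two coordinates. Let $\kappa$ be the value of $\kappa_\alpha$ on them, and let $\kappa'$ be its value on the remaining roots, with $\kappa'=0$ if there are none. Then $(\kappa,\kappa')$ is $(1,2)$, $(2,1)$, and $(1,0)$ in types $B$, $C$, and $D$. There are $4\binom n3$ planes of type $A_2$, and in types $B$ and $C$ there are also $\binom n2$ planes of type $B_2$. Substituting in \eqref{eq:a} gives the values of $\mathsf a$ in Table~\ref{tab}.

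To find $\mathsf c$ we take $b=3$, as Proposition~\ref{prop:sym} permits. By \eqref{eq:bern},
\[
\sigma_3(x)=\frac{K_1}2-\sum_{\alpha\in\Phi^+:\ 3\nmid\ip x\alpha}\kappa_\alpha .
\]
The points of $3\ac\cap\Qc$ represent the $W$-orbits on $\Qc/3\Qc\cong\mathbb F_3^n$. There is one orbit for each number $j\in\{0,\dots,n\}$ of nonzero coordinates, except that in type $D$ there are two with $j=n$. On these orbits,
\[
\sigma_3=\frac{K_1}2-\kappa\Big(2j(n-j)+\binom j2\Big)-\kappa'j=\frac{3\kappa}2(J-d)^2+\text{constant},
\]
where $J=j-\frac n2$ and $d=\frac{n-1}6+\frac{\kappa'}{3\kappa}$.

Put $\Pi=(n-1)n(n+2)(n+3)$. If $j$ is uniform on $\{0,\dots,n\}$, then $J$ is symmetric about $0$, and $J^2$ has variance $\Pi/180$ and third central moment $\Pi(n-3)(n+5)/3780$. The third central moment of $\sigma_3$ is then
\[
\frac{\kappa^3\,\Pi}{1120}\big((n-3)(n+5)+252d^2\big).
\]
In type $D$, the extra orbit has $\sigma_3=0$, which is the mean, so its only effect is to multiply this by $(n+1)/(n+2)$. Dividing by $uv/60480$, where $u=3(h+3)$ and $v=2(h+4)$, we get
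\[
3(h+3)\,\mathsf a-\mathsf c=\begin{cases}18n(n-1)(n+3)(n+4)&\text{in type }B_n,\\36n(n-1)(n+3)(4n-5)&\text{in type }C_n,\\18n(n-1)(n-2)(n+3)&\text{in type }D_n.\end{cases}
\]
This gives the values of $\mathsf c$ in Table~\ref{tab}.

\subsection{Types E, F, and G}
In these types, every invariant of degree $4$ is a multiple of $\|y\|^4$. Applying $\nabla_0^2$ twice identifies the constant in
\[
\sum_{\alpha\in\Phi^+}\kappa_\alpha\ip\al y^4=\frac{12K_3}{n(n+2)}\|y\|^4 .
\]
On $L_b^W$, the operators $\mathbf e=\frac12\|y\|^2$, $\mathbf f=-\frac12\nabla_k^2$, and $\mathbf h=\deg-\frac{n(b-1)}2$ form an $\mathfrak{sl}_2$-triple \cite{He,BEG}. We have $F=-h\mathbf f$ and $U_2=K_3\mathbf e^2/(126hn(n+2))$. The words in $\mathbf X_3$ are the three rotations of $uF^2U_2$. On any finite-dimensional $\mathfrak{sl}_2$-module, $\tr(\mathbf f^2\mathbf e^2)=\frac16\tr(\mathbf h^4-\mathbf h^2)$; on the irreducible module of dimension $N$, both sides are $4\binom{N+2}5$. Therefore
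\[
M_3=\frac{uhK_3}{252\,n(n+2)}\cdot\frac{\tr(\mathbf h^4-\mathbf h^2)}{\dim L_b^W}.
\]
By \eqref{eq:hilb}, the eigenvalues of $\mathbf h$ have mean zero, and their second and fourth cumulants are
\[
\sum_i\frac{(b+e_i)^2-(1+e_i)^2}{12}=\frac{nv}{12},\qquad
-\sum_i\frac{(b+e_i)^4-(1+e_i)^4}{120}=-\frac{nv(u+\eta+1)}{120}.
\]
Here $\eta:=\frac6n\sum_ie_i^2-h(h-1)$, and we used the symmetry $e_i\mapsto h-e_i$ of the exponents. The fourth moment is the fourth cumulant plus three times the square of the second, so
\[
M_3=\frac{uv}{60480}\cdot\frac{hK_3}{n+2}\Big((5n-2)u-5n(h+1)-2\eta-22\Big).
\]
In types $E_6$, $E_7$, $E_8$, $F_4$, and $G_2$, the pair $(K_3,\eta)$ is $(36,144)$, $(63,324)$, $(120,900)$, $(108,162)$, and $(84,48)$. This gives the remaining rows of Table~\ref{tab}, and proves Theorem~\ref{thm:low}.\qed

\begin{example}
Let $b=5$. In type $G_2$ the sizes are $0,1,2,9,28$, with mean $8$, variance $110$, and third central moment $1386$. In type $F_4$ they are $0,1,2,3,9,14,16,22,35,78$, with mean $18$, variance $510$, and third central moment $20196$. All of these agree with Corollary~\ref{cor:mean} and Theorem~\ref{thm:low}.
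\end{example}

\section{The Largest Core}\label{sec:weak}

Vandehey \cite{Va} showed that the largest $(a,b)$-core contains every other. The following analogue is \cite[Conjecture 6.14]{TW} in simply-laced types and \cite[Conjecture 6.5]{STW} in general. An element $\widetilde w\in\widetilde W$ is \emph{dominant} if $\widetilde w\ac$ lies in the dominant chamber. We identify its inversion set $\inv(\widetilde w)$ with the set of reflecting hyperplanes that separate the interiors of $\ac$ and $\widetilde w\ac$.

\begin{theorem}
Let $b$ be coprime to $h$. If $\widetilde w$ is dominant and $\widetilde w^{-1}(0)\in\Som(b)$, then $\inv(\widetilde w)\subseteq\inv(\widetilde w_b)$.
\end{theorem}

\begin{proof}
Write $\widetilde w(y)=w(y-q)$ with $w\in W$ and $q=\widetilde w^{-1}(0)$. The point $x:=\widetilde w(\rc/h)$ is strictly dominant. By \eqref{eq:sommers}, $\ip x\gamma\leq b/h$ for all $\gamma\in w\Gamma$.

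Since $\Som(b)$ is bounded, every nonzero vector pairs positively with some element of $\Gamma$, and hence also with some element of $w\Gamma$. Apply this to the $i$th fundamental coweight. We obtain a root $\gamma\in w\Gamma$ in which $\alpha_i$ has positive coefficient, so that $\gamma-\alpha_i$ is a nonnegative combination of simple roots. Thus $\ip x{\alpha_i}\leq\ip x\gamma\leq b/h$ for every $i$. It follows that
\[
0<\ip x\alpha\leq\ip{b\rc/h}\alpha\qquad\text{for all }\alpha\in\Phi^+.
\]
A reflecting hyperplane separating $x$ from $\rc/h$ has the form $\ip y\alpha=l$, with $\alpha\in\Phi^+$ and $1\leq l<\ip x\alpha$. It therefore also separates $b\rc/h=\widetilde w_b(\rc/h)$ from $\rc/h$.
\end{proof}

\begin{thebibliography}{WWY18}

\bibitem[AHJ14]{AHJ} D.~Armstrong, C.~Hanusa, and B.~Jones, \emph{Results and conjectures on simultaneous core partitions}, European J. Combin. \textbf{41} (2014), 205--220.

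\bibitem[BEG03]{BEG} Y.~Berest, P.~Etingof, and V.~Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003), no.~19, 1053--1088.

\bibitem[BL21]{BL} P.~Boixeda Alvarez and I.~Losev, \emph{Affine Springer fibers, Procesi bundles, and Cherednik algebras}, arXiv:2104.09543.

\bibitem[Che05]{Ch} I.~Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.

\bibitem[EZ15]{EZ} S.~B. Ekhad and D.~Zeilberger, \emph{Explicit expressions for the variance and higher moments of the size of a simultaneous core partition and its limiting distribution}, arXiv:1508.07637.

\bibitem[EGL15]{EGL} P.~Etingof, E.~Gorsky, and I.~Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. \textbf{277} (2015), 124--180.

\bibitem[Eve20]{Ev} C.~Even-Zohar, \emph{Sizes of simultaneous core partitions}, arXiv:2003.13671.

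\bibitem[FS12]{FS} M.~Feigin and A.~Silantyev, \emph{Singular polynomials from orbit spaces}, Compos. Math. \textbf{148} (2012), 1867--1879; arXiv:1110.1946.

\bibitem[GG12]{GG} I.~Gordon and S.~Griffeth, \emph{Catalan numbers for complex reflection groups}, Amer. J. Math. \textbf{134} (2012), 1491--1502; arXiv:0912.1578.

\bibitem[Hai94]{Hai} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem[Hec97]{He} G.~Heckman, \emph{Dunkl operators}, S\'eminaire Bourbaki, Ast\'erisque \textbf{245} (1997), 223--246.

\bibitem[HS94]{HS} G.~Heckman and H.~Schlichtkrull, \emph{Harmonic analysis and special functions on symmetric spaces}, Academic Press, 1994.

\bibitem[Joh18]{J} P.~Johnson, \emph{Lattice points and simultaneous core partitions}, Electron. J. Combin. \textbf{25} (2018), no.~3, Paper 3.47.

\bibitem[Opd89]{O89} E.~Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. \textbf{98} (1989), 1--18.

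\bibitem[Opd95]{O95} E.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem[Sol63]{So} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem[STW24]{STW} E.~N. Stucky, M.~Thiel, and N.~Williams, \emph{Strange expectations in affine Weyl groups}, Algebr. Comb. \textbf{7} (2024), 1551--1574. Numbering follows arXiv:2309.14481.

\bibitem[TW17]{TW} M.~Thiel and N.~Williams, \emph{Strange expectations and simultaneous cores}, J. Algebraic Combin. \textbf{46} (2017), 219--261.

\bibitem[Van08]{Va} J.~Vandehey, \emph{Containment in $(s,t)$-core partitions}, arXiv:0809.2134.

\bibitem[VV09]{VV} M.~Varagnolo and E.~Vasserot, \emph{Finite-dimensional representations of DAHA and affine Springer fibers: the spherical case}, Duke Math. J. \textbf{147} (2009), 439--540.

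\bibitem[WWY18]{WWY} J.~L.~P. Wang, L.~X.~W. Wang, and J.~Y.~X. Yang, \emph{Moments about the mean of the size of a self-conjugate $(s,t)$-core partition}, Discrete Math. \textbf{341} (2018), 3029--3043.

\end{thebibliography}

\end{document}
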